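\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\lomegaone}{\ensuremath{\mathcal{L}_{\omega_1,\omega}}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\AP}{\text{\rm AP-Spec}}
\newcommand{\JEP}{\text{\rm JEP-Spec}}
\newcommand{\MM}{\text{\rm MM-Spec}}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Kurepa trees and spectra: a short proof]{Kurepa trees and spectra of
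$\mathcal{L}_{\omega_1,\omega}$-sentences: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sinapova and Souldatos found one $\lomegaone$-sentence $\psi$ for which each
of the following is consistent:
\begin{enumerate}
\item $2^{\aleph_0}<\aleph_{\omega_1}<2^{\aleph_1}$, and the model-existence
and amalgamation spectra of $\psi$ are $[\aleph_0,\aleph_{\omega_1}]$ and
$[\aleph_1,\aleph_{\omega_1}]$.
\item $2^{\aleph_1}$ is weakly inaccessible, and the two spectra are
$[\aleph_0,2^{\aleph_1})$ and $[\aleph_1,2^{\aleph_1})$.
\item The set of sizes of maximal models of $\psi$ is finite; it is countably
infinite; it is uncountable.
\end{enumerate}
We give a short, self-contained proof. The main step bounds the number of
branches of every $\omega_1$-tree in a forcing extension by permuting the
coordinates of a single name. It avoids the analysis of quotient forcings on
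which the earlier proofs rest. No forcing axiom is used.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
Let $\phi$ be an $\lomegaone$-sentence. Its \emph{spectrum} $\Spec(\phi)$
consists of the sizes of its models, and $\phi$ \emph{characterizes} $\kappa$
when $\Spec(\phi)=[\aleph_0,\kappa]$.

We write $\AP(\phi)$, respectively $\JEP(\phi)$, for the set of
$\kappa\in\Spec(\phi)$ at which the models of size $\kappa$ have the
amalgamation, respectively the joint embedding, property. Embeddings are
isomorphisms onto substructures. A model of $\phi$ is \emph{maximal} if it is
not a proper substructure of another model of $\phi$, and $\MM(\phi)$ consists
of the sizes of the maximal models.
\end{definition}

By a theorem of Morley and L\'opez-Escobar (see \cite{Keisler}), characterizable
cardinals lie below $\beth_{\omega_1}$. Hjorth \cite{Hjorth} characterized
$\aleph_\alpha$ for every countable $\alpha$. So $\aleph_{\omega_1}$ is the
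first cardinal at which the set theory matters. It also appears in a conjecture
of Shelah, shown consistent in \cite{Shelah}: when
$\aleph_{\omega_1}<2^{\aleph_0}$, a spectrum that contains $\aleph_{\omega_1}$
contains $2^{\aleph_0}$.

Let $C$ be the closure of $\{\aleph_0\}$ under cardinal successor, countable
sums, countable products and $\kappa\mapsto 2^\kappa$. The following theorem
collects the consistency results about spectra from \cite{SS}. It shows that a
characterizable cardinal can lie outside $C$, that the analogue of Shelah's
conjecture for $2^{\aleph_1}$ can fail, and that one spectrum can have a maximum
in one universe and lack it in another.

\begin{theorem}[Sinapova, Souldatos]\label{main}
There is an $\lomegaone$-sentence $\psi$ for which each of the following is
consistent. Item (2) is consistent relative to an inaccessible cardinal, and the
others relative to ZFC.
\begin{enumerate}
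\item $2^{\aleph_0}<\aleph_{\omega_1}<2^{\aleph_1}$,
$\aleph_{\omega_1}\notin C$, $\Spec(\psi)=[\aleph_0,\aleph_{\omega_1}]$ and
$\AP(\psi)=[\aleph_1,\aleph_{\omega_1}]$. In particular, $\psi$ has a model of
size $\aleph_{\omega_1}$ and none of size $2^{\aleph_1}$.
\item $2^{\aleph_0}<2^{\aleph_1}$, $2^{\aleph_1}$ is weakly inaccessible,
$\Spec(\psi)=[\aleph_0,2^{\aleph_1})$, $\AP(\psi)=[\aleph_1,2^{\aleph_1})$, and
$\MM(\psi)$ is cofinal in $2^{\aleph_1}$.
\item Any one of: $\MM(\psi)$ is finite, is countably infinite, is uncountable.
\item $\psi$ characterizes $2^{\aleph_0}$,
$\AP(\psi)=[\aleph_1,2^{\aleph_0}]$ and $\MM(\psi)=\{\aleph_1,2^{\aleph_0}\}$.
\item CH (or $\neg$CH), $2^{\aleph_1}$ is regular and above $\aleph_2$, $\psi$
characterizes $2^{\aleph_1}$, and $\AP(\psi)=[\aleph_1,2^{\aleph_1}]$.
\item $\MM(\psi)=\{\aleph_1,2^{\aleph_0},2^{\aleph_1}\}$, and these three
cardinals are distinct.
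\end{enumerate}
\end{theorem}

The sentence codes Kurepa trees, so the set-theoretic problem is to control how
many branches they have. The delicate case is (1). There one adds a tree with
$\aleph_{\omega_1}$ branches, which makes $2^{\aleph_1}>\aleph_{\omega_1}$, and
must show that no tree has acquired more. In \cite{SS} this is done by studying
a quotient forcing in order to place each branch in a small intermediate model.
Item (2) is derived there from a maximality principle of L\"ucke, forced from a
Mahlo cardinal, and items (5) and (6) from a theorem of Jin that uses two
inaccessibles. Marangelis \cite{Marangelis} extended results of \cite{SS} to
higher trees.

The closest later work is by Po\'or and Shelah. Building on \cite{JS92},
Po\'or \cite{Poor} used countable support products to prescribe the set of
branch numbers of Kurepa trees. His theorem supplies the set theory for (3), and
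for (2) from an inaccessible. It does not cover (1), since it requires the set to
contain $\aleph_{\omega_1+1}$ along with $\aleph_{\omega_1}$. Po\'or and Shelah
\cite{PS} removed this restriction and characterized the possible sets. Their key
lemma says that each branch is added by finitely many of the generic branches.
Its proof uses quotient forcings and a system of filters generic over a countable
elementary submodel.

Our proof does not determine where the branches are added. If a tree has too many
branches, then too many of them are named by permuted copies of one name.
\emph{Every} permuted copy of that name denotes a branch, and the branch depends
continuously on the permutation. A Cantor scheme of permutations then produces an
uncountable level. This is Lemma \ref{key}, and it is the main simplification. We
also use a leaner sentence, whose uncountable models can be extended only by
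adding branches.

The ingredients have the following sources. The coding of Kurepa trees by a
sentence follows \cite{SS}, which adapts \cite[Theorem 7.2.13]{CK}. The forcing
is a form of Stewart's (see \cite{Jech}). Counting isomorphism types of names is
a standard method, and Jin and Shelah \cite{JS97} combine it with a splitting
construction for a different problem about Kurepa trees. Our Cantor scheme is a
variant of an argument of L\"ucke and Schlicht \cite[Theorem 7.1]{LS} on
continuous images of ${}^{\kappa}\mu$. The proof of Theorem \ref{many} is the
product argument of \cite{Poor}, reduced to what is needed here. We rely only on
textbook facts; those about forcing are in \cite{Kunen}.

In Section \ref{modeltheory} we define $\psi$, compute its spectra in ZFC, and
reduce Theorem \ref{main} to two forcing theorems. These are proved in
Section \ref{consistency}.

\section{Kurepa Trees and $\lomegaone$}\label{modeltheory}

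\begin{definition}
An \emph{$\omega_1$-tree} is a tree of height $\omega_1$ with countable levels.
A \emph{branch} of a tree $T$ is a chain that meets every level, and $[T]$ is the
set of branches. A \emph{Kurepa tree} is an $\omega_1$-tree $T$ with
$|[T]|\ge\aleph_2$. Put
\[\KS=\{\,|[T]| : T\text{ is a Kurepa tree}\,\}.\]
\end{definition}

The vocabulary of $\psi$ has three sorts $N,L,X$, constants $c_n$ for
$n<\omega$, a binary relation $<$ on $L$, and functions
\[g:L\times N\to L,\qquad t:L\times L\times N\to N,\qquad f:X\times L\to N.\]
Formally, the sorts are unary predicates that partition the universe, and the
functions take the value $c_0$ on arguments of the wrong sorts. We call the
elements of $L$ \emph{levels} and write $x(a)$ for $f(x,a)$. The sentence $\psi$
says:
\begin{enumerate}[({A}1)]
\item The $c_n$ list $N$ without repetition. We identify $N$ with $\omega$.
\item $(L,<)$ is a nonempty linear order, and for each $a\in L$ the function
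$g(a,\cdot)$ maps $N$ onto $L_{\le a}=\{b\in L: b\le a\}$.
\item If $x\in X$ and $b<a$, then $x(b)=t(b,a,x(a))$.
\item Distinct $x,y\in X$ satisfy $x(a)\ne y(a)$ for some $a\in L$.
\end{enumerate}
These axioms are preserved under unions of chains. With the downward
L\"owenheim--Skolem theorem, it follows that the models of $\psi$ under
substructure form an abstract elementary class with L\"owenheim--Skolem number
$\aleph_0$.

Call $F=(L,<,g,t)$ a \emph{frame} if it satisfies (A2). A \emph{thread} of $F$ is
a function $x:L\to\omega$ that solves the equations in (A3), and $[F]$ is the set
of threads. Up to isomorphism, a model of $\psi$ is just a frame $F$ together
with an arbitrary set $X\subseteq[F]$. By (A2) we always have $|L|\le\aleph_1$.

\begin{lemma}\label{extension}
Let $M$ be a model of $\psi$.
\begin{enumerate}
\item If $M\subseteq M'\models\psi$, then $L^M$ is an initial segment of
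$L^{M'}$.
\item If $M\subseteq M'\models\psi$ and $M$ is uncountable, then $M$ and $M'$
have the same frame.
\item If $M$ is countable and $k<\omega$, then $M$ extends to a model of $\psi$
whose only new element is a level $a$ with $t(a,a,0)=k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), if $a\in L^M$ then $g(a,\cdot)$ lists $L_{\le a}$ in both models.

For (2), suppose $a\in L^{M'}\setminus L^M$. By (1), $a$ lies above $L^M$, so
$L^M$ is countable. By (A3) and (A4), the map $x\mapsto x(a)$ is injective on
$X^M$. Hence $M$ is countable, a contradiction.

For (3), put $a$ above $L^M$ and let $g(a,\cdot)$ list all the levels. Choose
distinct values $x(a)\in\omega$ for the $x\in X^M$. Set $t(b,a,x(a))=x(b)$ for
$b\in L^M$, set $t(a,a,0)=k$, and choose the other new values of $t$ arbitrarily.
\end{proof}

\begin{theorem}\label{spectrum}
$\MM(\psi)=\{\aleph_1,2^{\aleph_0}\}\cup\KS$, and $\Spec(\psi)$ consists of the
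infinite cardinals that are less than or equal to a member of this set.
\end{theorem}

\begin{proof}
By Lemma \ref{extension}, a model is maximal if and only if it is uncountable and
$X=[F]$. So $\MM(\psi)$ consists of the uncountable values of $|L|+|[F]|$, as $F$
ranges over frames.

If $L$ is countable, then $[F]$ is a closed subset of the Polish space
$\omega^L$, so it is countable or has size $2^{\aleph_0}$. If $L$ is uncountable,
fix an increasing cofinal sequence $\langle a_\alpha:\alpha<\omega_1\rangle$ in
$L$. The restrictions $x\res L_{\le a_\alpha}$, for $x\in[F]$ and
$\alpha<\omega_1$, form a tree under inclusion. Its levels are countable, because
$x(a_\alpha)$ determines $x\res L_{\le a_\alpha}$. When $[F]\neq\emptyset$, taking
unions is a bijection from its branches onto $[F]$. So $|L|+|[F]|$ is $\aleph_1$
or belongs to $\KS$.

Conversely, let $T$ be a tree of height $\gamma\in\{\omega,\omega_1\}$ with
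countable levels. Label the nodes of each level by distinct natural numbers. Let
$L=\gamma$, with any $g$ as in (A2). For $\beta<\alpha$, let $t(\beta,\alpha,n)$
be the label of the predecessor on level $\beta$ of the node labelled $n$ on
level $\alpha$. If there is no such node, let it be any label used on level
$\beta$. A thread $x$ takes only used labels as values, since
$x(\beta)=t(\beta,\beta+1,x(\beta+1))$. So the threads correspond exactly to the
branches of $T$. Taking for $T$ a chain of length $\omega_1$, the tree
$2^{<\omega}$, or a Kurepa tree, we get all the required maximal models.

Finally, an uncountable model becomes maximal when all threads are added.
Deleting threads from a model yields models of all smaller uncountable sizes, as
$|L|\le\aleph_1$. A frame with one level yields a countable model.
\end{proof}

The next two theorems are proved in Section \ref{consistency}.

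\begin{theorem}\label{largest}
Assume GCH, and let $\mu\ge\aleph_2$ and $\nu\ge\aleph_1$ be cardinals of
uncountable cofinality. In some cofinality-preserving forcing extension:
\begin{enumerate}[(i)]
\item $\mu$ is the largest element of $\KS$;
\item $2^{\aleph_0}=\nu$, and $\kappa^{\aleph_0}\le\kappa^+\cdot\nu$ for all
infinite $\kappa$;
\item if $\mu$ is regular and $\nu\le\mu$, then $2^{\aleph_1}=\mu$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{many}
Assume GCH, and let $\theta$ be an uncountable limit cardinal. In some
cofinality-preserving forcing extension, CH holds, $2^{\aleph_1}\le\theta^+$, and
$\KS$ contains every regular cardinal in $[\aleph_2,\theta)$. If $\theta$ is
inaccessible in the ground model, then the extension also satisfies
$2^{\aleph_1}=\theta\notin\KS$.
\end{theorem}

The three models for Kurepa trees constructed in \cite{SS} correspond to
$\mu=\aleph_{\omega_1}$ with $\nu=\aleph_1$, to $\mu=\aleph_{\omega_1}$ with
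$\nu=\aleph_{\omega_1+1}$, and to an inaccessible $\theta$.

\begin{corollary}\label{cor}
Theorem \ref{main} holds with the assertions about $\AP(\psi)$ omitted.
\end{corollary}

\begin{proof}
We force over the constructible universe, which satisfies GCH and keeps
inaccessible cardinals inaccessible. In each case the spectra are read off from
Theorem \ref{spectrum}.

For (1), use Theorem \ref{largest} with $\mu=\aleph_{\omega_1}$ and
$\nu=\aleph_1$. Then $2^{\aleph_1}\ge\mu$, and the inequality is strict by
K\"onig's theorem. Now $\mu$ is a limit cardinal of uncountable cofinality,
$\kappa^{\aleph_0}<\mu$ for all $\kappa<\mu$, and
$2^{\aleph_0}<\mu<2^{\aleph_1}$. So the infinite cardinals other than $\mu$ are
closed under the four operations that generate $C$, and $\mu\notin C$.

For (2), use Theorem \ref{many} with $\theta$ inaccessible. The same theorem with
$\theta=\aleph_\omega$ and $\theta=\aleph_{\omega_1}$ gives the countably
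infinite and the uncountable case of (3). The finite case follows from (4).

For the other items use Theorem \ref{largest}. Take $\mu=\nu=\aleph_2$ for (4),
any regular $\mu>\aleph_2$ and $\nu\in\{\aleph_1,\aleph_2\}$ for (5), and
$\mu=\aleph_3$, $\nu=\aleph_2$ for (6).
\end{proof}

\subsection{Amalgamation and Joint Embedding Spectra}

Together with Corollary \ref{cor}, the following theorem gives all of
Theorem \ref{main}.

\begin{theorem}\label{amalgamation}
$\AP(\psi)=\Spec(\psi)\setminus\{\aleph_0\}$ and $\JEP(\psi)=\emptyset$.
\end{theorem}

\begin{proof}
Let $M_0\subseteq M_1,M_2$ be uncountable models of the same size. By
Lemma \ref{extension}(2) they have one frame. This frame, with all threads that
occur in $M_1$ or $M_2$, is an amalgam.

If $M_0$ is countable, let $M_1,M_2$ be given by Lemma \ref{extension}(3) for
$k=1,2$. In an amalgam, $L^{M_1}$ and $L^{M_2}$ would be initial segments, so
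their new levels would coincide. This is impossible, as they have different
values of $t(a,a,0)$.

The axioms do not constrain $t(a,a,0)$. So in each size in $\Spec(\psi)$ there is
a model with $t(a,a,0)=1$ for all $a$, and another with $t(a,a,0)=2$ for all $a$.
They have no joint embedding, since two nonempty initial segments of a linear
order intersect.
\end{proof}

\section{Consistency Results}\label{consistency}

Throughout this section the ground model $V$ satisfies GCH. We may take the
$\alpha$-th level of an $\omega_1$-tree to be a subset of
$\{\alpha\}\times\omega$. Branches are then functions from $\omega_1$ to
$\omega$. We write $\Add(\omega,\nu)$ for the poset of finite partial functions
from $\nu\times\omega$ to $2$. The following fact is classical and holds over any
model of ZFC. Part (1) is due to Silver; see \cite[VIII, Lemma 3.4]{Kunen}.

\begin{fact}\label{nobranch}
No new branch is added to an $\omega_1$-tree by (1) a $\sigma$-closed forcing, or
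(2) the forcing $\Add(\omega,\nu)$.
\end{fact}

\begin{proof}
(1) Below a condition that forces $\dot b$ to be a new branch, every condition
has two extensions that force incomparable nodes into $\dot b$. Iterate this
along $2^{<\omega}$ and fix a level above all the nodes used. For each of the
$2^{\aleph_0}$ paths, take a lower bound that decides the node of $\dot b$ on
this level. These nodes are distinct, a contradiction.

(2) Let $c$ force that $\dot b$ is a branch. For $\alpha<\omega_1$ pick
$c_\alpha\supseteq c$ that forces a node $y_\alpha$ of level $\alpha$ into
$\dot b$. For some uncountable $I$, the domains of the $c_\alpha$ with
$\alpha\in I$ form a $\Delta$-system, and these conditions have the same
restriction $c'\supseteq c$ to its root. They are pairwise compatible, so their
nodes lie on a ground model branch $b$. Every extension of $c'$ is compatible
with all but finitely many of them. Hence $c'$ forces $\dot b=b$.
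\end{proof}

\begin{definition}
Let $\lambda\ge\aleph_2$ be a cardinal. A condition in $\PP_\lambda$ is a
function $p$ from a countable subset of $\lambda$ into ${}^{\delta}2$, for some
$\delta=\delta_p<\omega_1$. The empty function is the weakest condition. For
$p\neq\emptyset$, we let $q\le p$ if
\begin{itemize}
\item $\dom p\subseteq\dom q$, and $p(i)\subseteq q(i)$ for all $i\in\dom p$;
\item every value of $q$ extends some value of $p$.
\end{itemize}
For a set $S$ of such cardinals, $\QQ_S$ is the countable support product of the
$\PP_\lambda$ with $\lambda\in S$. Thus $\PP_\lambda\cong\QQ_{\{\lambda\}}$.
\end{definition}

\begin{lemma}\label{basic}
\begin{enumerate}
\item For nonempty $S$, the poset $\QQ_S$ is $\sigma$-closed and $\aleph_2$-cc,
and has size at most $(\sup S)^{\aleph_0}$. So it preserves cofinalities and CH,
and forces $2^{\aleph_1}\le((\sup S)^{\aleph_1})^V$.
\item $\PP_\lambda$ adds an $\omega_1$-tree with at least $\lambda$ branches.
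\end{enumerate}
\end{lemma}

\begin{proof}
(1) The coordinatewise union of a decreasing $\omega$-sequence is a lower bound.
Given $\aleph_2$ conditions $q$, use CH to thin them out so that their supports
form a $\Delta$-system, and so do the sets $\{(\lambda,i):i\in\dom q(\lambda)\}$.
By CH again, two of them have the same sets $\ran q(\lambda)$ for $\lambda$ in
the first root, and the same values $q(\lambda)(i)$ for $(\lambda,i)$ in the
second root. The union of these two conditions, taken in each factor, extends
both. The bound on the size is clear, and the bound on $2^{\aleph_1}$ follows by
counting nice names.

(2) We can add any $i$ to the domain of a nonempty condition by repeating one of
its values, and we can lengthen the values in any way. So a generic filter $G$
yields distinct functions $x_i=\bigcup\{p(i):p\in G,\ i\in\dom p\}$ from
$\omega_1$ to $2$, for $i<\lambda$. For nonempty $p\in G$ the set
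$\{x_i\res\delta_p:i<\lambda\}=\ran p$ is countable. Hence the proper initial
segments of the $x_i$ form the required tree.
\end{proof}

Since $\Add(\omega,\nu)$ is ccc in every model, the product
$\PP_\mu\times\Add(\omega,\nu)$ is also $\aleph_2$-cc and preserves cofinalities.
We now come to the main step.

\begin{lemma}\label{key}
Let $\mu\ge\aleph_2$ have uncountable cofinality. Then
$\RR=\PP_\mu\times\Add(\omega,\omega_1)$ forces that every $\omega_1$-tree has at
most $\mu$ branches.
\end{lemma}

\begin{proof}
We use nice names for trees and branches. Such a name is a set of at most
$\aleph_1$ pairs $(\check x,r)$ with $r\in\RR$. The \emph{support} of a condition
$(p,c)$ is $\dom p$, and the support of a nice name is the union of the supports
of its conditions. A permutation $\pi$ of $\mu$ induces the automorphism
$(p,c)\mapsto(p\circ\pi^{-1},c)$ of $\RR$, and so acts on names. It fixes each
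condition and nice name whose support it fixes pointwise.

Suppose $r$ forces that $\dot b_\xi$, for $\xi<\mu^+$, are distinct branches of
an $\omega_1$-tree $\dot T$. Let $A$ be the union of the supports of $r$ and
$\dot T$. As $|A|\le\aleph_1<\mu$, we may apply a permutation and assume that
$A\cap\omega_1=\emptyset$.

\smallskip
\emph{Step 1: one name.}
Work in $V$. Let $J$ be the set of injections $e:\omega_1\to\mu\setminus A$. For
each $e\in J$ fix a permutation $\pi_e$ of $\mu$ that extends $e$ and is the
identity on $A$. For each $\xi$ choose $e_\xi\in J$ such that $A\cup\ran e_\xi$
contains the support of $\dot b_\xi$. Then $\pi_{e_\xi}^{-1}\dot b_\xi$ is a nice
name with support inside $A\cup\omega_1$. Only $\aleph_1$ conditions have support
inside this set, so there are at most $2^{\aleph_1}\le\mu$ such names. Hence one
name $\tau$ arises from $\mu^+$ many $\xi$. Let $E$ be the set of the
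corresponding $e_\xi$, so that $|E|=\mu^+$. Since every $\pi_e$ fixes $r$ and
$\dot T$, the condition $r$ forces that
\begin{enumerate}[(a)]
\item $\pi_e\tau$ is a branch of $\dot T$ for \emph{every} $e\in J$;
\item these branches are distinct for distinct $e\in E$.
\end{enumerate}
Call a sequence in ${}^{<\omega_1}\mu$ \emph{small} if at most $\mu$ members of
$E$ extend it. As $\mu^{\aleph_0}=\mu$, at most $\mu$ members of $E$ have a small
initial segment. Discard them. Then $E$ is still nonempty, and
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item for all $e\in E$ and $\beta<\omega_1$, at least two members of $E$ extend
$e\res\beta$.
\end{enumerate}

\smallskip
\emph{Step 2: continuity.}
Let $G\times H$ be $\RR$-generic and contain $r$. Let $T$ be the value of
$\dot T$, and for $e\in J$ let $b_e$ be the value of $\pi_e\tau$. Suppose
$b_e(\alpha)=n$. This is witnessed by a condition $r'$ that is paired with
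$(\alpha,n)$ in $\tau$ and has $\pi_e r'\in G\times H$. The support of $r'$ is
countable, so it lies in $A\cup\beta$ for some $\beta<\omega_1$. If $u\in J$
extends $e\res\beta$, then $\pi_u r'=\pi_e r'$, and therefore $b_u(\alpha)=n$.

Apply this to distinct $e,e'\in E$, at a level where $b_e$ and $b_{e'}$ differ.
We obtain $h(e,e')<\omega_1$ such that for all countable $\beta\ge h(e,e')$ and
all $u,u'\in J$,
\begin{equation}\label{separate}
u\supseteq e\res\beta\ \text{ and }\ u'\supseteq e'\res\beta
\quad\Longrightarrow\quad b_u\res\beta\neq b_{u'}\res\beta .
\end{equation}
Since $V[G][H]$ is a ccc extension of $V[G]$, the function $h$ is bounded
pointwise by a function into $\omega_1$ that lies in $V[G]$. So we may assume
that $h\in V[G]$.

\smallskip
\emph{Step 3: a Cantor scheme.}
In $V[G]$ we choose $e_s\in E$ for $s\in2^{<\omega}$, and countable ordinals
$\beta_0<\beta_1<\cdots$. Begin with any $e_\emptyset\in E$ and $\beta_0=0$.
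Given $\beta_n$ and the $e_s$ for $s\in2^n$, use (c) to pick distinct
$e_{s0},e_{s1}\in E$ that extend $e_s\res\beta_n$. Then take
$\beta_{n+1}>\beta_n$ above all $h(e_{s0},e_{s1})$ with $s\in 2^n$. Let
$\delta=\sup_n\beta_n$.

For $z\in2^\omega\cap V[G]$, the increasing union
$\bigcup_n (e_{z\res n}\res\beta_n)$ is an injection from $\delta$ into
$\mu\setminus A$. It lies in $V[G]$, hence in $V$ because $\PP_\mu$ is
$\sigma$-closed. So it extends to some $u_z\in J$, and by (a), $b_{u_z}$ is a
branch of $T$. Suppose $z$ extends $s0$ and $z'$ extends $s1$, where $s\in2^n$.
Then \eqref{separate}, applied to $e_{s0},e_{s1}$ and $\beta_{n+1}$, shows that
$b_{u_z}$ and $b_{u_{z'}}$ differ below $\delta$. So they pass through different
nodes on level $\delta$. Since $2^\omega\cap V[G]$ is uncountable in $V[G][H]$,
that level of $T$ is uncountable. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{largest}]
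Let $G\times H$ be generic for $\PP_\mu\times\Add(\omega,\nu)$. By
Lemma \ref{basic}(2), some $\omega_1$-tree has at least $\mu$ branches. Let $T$
be any $\omega_1$-tree in $V[G][H]$. A nice name for $T$ mentions at most
$\aleph_1$ Cohen coordinates, so $T\in V[G][H\res Y]$ for some $Y\subseteq\nu$ in
$V$ of size $\aleph_1$. By Fact \ref{nobranch}(2), this model contains all
branches of $T$. It is an extension of $V$ by
$\PP_\mu\times\Add(\omega,\omega_1)$, so $|[T]|\le\mu$ by Lemma \ref{key}. This
proves (i).

The rest is counting nice names. As $V[G]$ has no new countable sequences of
ordinals, $\kappa^{\aleph_0}$ in $V[G][H]$ is at most
$((\kappa\cdot\nu)^{\aleph_0})^V\le\kappa^+\cdot\nu$. Since $H$ adds $\nu$ reals,
(ii) follows. In case (iii) the forcing has size $\mu$, and so
$\mu\le2^{\aleph_1}\le(\mu^{\aleph_1})^V=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
Let $S$ be the set of regular cardinals in $[\aleph_2,\theta)$, and let $G$ be
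$\QQ_S$-generic. By Lemma \ref{basic}(1), cofinalities and CH are preserved, and
$2^{\aleph_1}\le(\theta^{\aleph_1})^V\le\theta^+$.

Let $S'\in V$ be a nonempty subset of $S$, and factor $\QQ_S$ as
$\QQ_{S'}\times\QQ_{S\setminus S'}$. The first factor adds no countable sequences
of elements of $V$, so the second is still $\sigma$-closed in $V[G\res S']$. By
Fact \ref{nobranch}(1) and Lemma \ref{basic}(1),
\begin{equation}\label{bound}
|[T]|^{V[G]}\le\bigl((\sup S')^{\aleph_1}\bigr)^V
\quad\text{for every $\omega_1$-tree }T\in V[G\res S'].
\end{equation}
With $S'=\{\lambda\}$, this shows that the tree added by $\PP_\lambda$ has
exactly $\lambda$ branches. Thus $S\subseteq\KS$.

Now let $\theta$ be inaccessible in $V$. Then $(\theta^{\aleph_1})^V=\theta$, so
$2^{\aleph_1}=\theta$ in $V[G]$. By the $\aleph_2$-cc, each $\omega_1$-tree of
$V[G]$ lies in $V[G\res S']$ for some $S'\in V$ of size at most $\aleph_1$. Such
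an $S'$ is bounded in $\theta$, so the tree has fewer than $\theta$ branches by
\eqref{bound}.
\end{proof}

\begin{remarks}
\begin{enumerate}[(i)]
\item The inaccessible in Theorem \ref{main}(2) is necessary, because a weakly
inaccessible cardinal is inaccessible in the constructible universe.
\item Theorems \ref{spectrum} and \ref{amalgamation} give the same description of
the four spectra that \cite{SS} gives for the sentence used there. Any other
information about $\KS$, such as the characterization in \cite{PS}, therefore
applies equally to both sentences.
\end{enumerate}
\end{remarks}

\end{document}
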